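\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\q}{{\bf q}}
\newcommand{\Sq}{S_{\bf q}(V)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wedge}{\textstyle\bigwedge}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
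\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}

\title[Formality for quantum symmetric algebras]
{A formality theorem for quantum symmetric algebras and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kontsevich's formality theorem from symmetric algebras to quantum
symmetric algebras $\Sq$ with numerical parameters. For each logarithm
$2\pi\ii\lambda$ of $\q$ we give an explicit $L_\infty$ morphism, entire in
$\lambda$, from the Poisson complex of the bracket
$\{x_c,x_d\}=2\pi\ii\lambda_{cd}x_cx_d$ to a model of the Hochschild complex of
$\Sq$. If the parameters generate a torsion free group, it is a
quasi-isomorphism for suitable $\lambda$. In that case all formal deformations
and all PBW deformations of $\Sq$ are classified by Poisson structures, the
Hochschild cohomology of every PBW deformation is isomorphic to a Poisson
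cohomology as a graded Lie algebra, and the deformation theory depends only on
the multiplicative relations among the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Gerstenhaber \cite{Ger} showed that the deformations of an algebra are governed
by the Lie bracket on its Hochschild cochains. For a polynomial ring, Kontsevich
\cite{Kon} determined this differential graded (dg) Lie algebra up to
quasi-isomorphism. It is the Lie algebra of polyvector fields, and so the formal
deformations of a polynomial ring correspond to formal Poisson structures.

Much less is known for a quantum symmetric algebra $\Sq$, defined by the
relations $x_cx_d=q_{cd}x_dx_c$. Its Hochschild cohomology is described by Naidu,
Shroff, and Witherspoon \cite{NSW}, and Witherspoon and Zhou \cite{WZ} computed
the Gerstenhaber bracket as a quantum version of the Schouten-Nijenhuis bracket.
The bracket on cohomology gives only the first obstruction to deforming $\Sq$. To
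find all deformations one needs the dg Lie algebra itself. These deformations are
of wide interest, since they include quantum matrices, quantized Weyl algebras,
and the positive parts of quantized enveloping algebras.

In this paper we determine that dg Lie algebra whenever the $q_{cd}$ generate a
torsion free subgroup of $\C^\times$. In Section~\ref{sec:complexes} we write
$q_{cd}=e^{2\pi\ii\lambda_{cd}}$ and recall the two complexes to be compared. One
is the Poisson complex of the bracket $\{x_c,x_d\}=2\pi\ii\lambda_{cd}x_cx_d$, and
the other is a model of the Hochschild complex of $\Sq$. After fixing our
configuration spaces in Section~\ref{sec:config}, we treat a single variable in
Section~\ref{sec:one}. There we replace the propagator in Kontsevich's formula by
the connection form of a matrix of hypergeometric periods
(Theorem~\ref{thm:one}). A product of $N$ such forms gives our main result,
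Theorem~\ref{thm:main}: there is an explicit $L_\infty$ morphism between the two
complexes for every $\lambda$, it is entire in $\lambda$, and it is a
quasi-isomorphism when $\lambda$ is nonresonant. A nonresonant $\lambda$ exists
under the torsion free hypothesis. Under that hypothesis we classify the formal
deformations of $\Sq$ (Corollary~\ref{cor:formal}) and its
Poincar\'e-Birkhoff-Witt (PBW) deformations (Theorem~\ref{thm:pbw}) by Poisson
structures, and we identify the Hochschild cohomology of each PBW deformation with
a Poisson cohomology. Finally we show that the Hochschild dg Lie algebra depends
only on the multiplicative relations among the $q_{cd}$
(Corollary~\ref{cor:indep}).

When $\lambda$ is multiplied by a formal parameter $\hbar$, a comparison of the
two complexes follows from Kontsevich's theorem and the identification of the
canonical quantization of the above bracket, outlined by Kontsevich and proved by
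Lindberg and Pym \cite{LP}. That comparison is a power series in $\hbar$ and gives
no information at a value such as $q_{12}=2$. The closest result for numerical
$\q$ is due to Matviichuk, Pym, and Schedler \cite{MPS}. They determine the
quadratic deformations of a Calabi-Yau algebra $\Sq$ when $\dim V$ is odd and
$\lambda$ is generic of corank one, and relate them to Poisson structures. Mi
\cite{Mi} quantizes a class of iterated Poisson-Ore extensions, and Towers
\cite{Tow} compares Hochschild and Poisson cohomology for certain Koszul algebras,
including $2\times2$ quantum matrices. We know of no earlier comparison of the two
dg Lie algebras for numerical $\q$.

Several ingredients come from earlier work. Integration over configuration spaces
is Kontsevich's method. At $\lambda=0$ our propagator is his logarithmic one, for
which formality was proved by Alekseev, Rossi, Torossian, and Willwacher
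\cite{ARTW}. Passing to the Koszul dual exterior algebra and recovering relations
from its cobar construction follows Cattaneo and Felder \cite{CF}, Shoikhet
\cite{Sho}, and Calaque, Felder, and Rossi \cite{CFR}. The period matrices are of
the kind studied by Varchenko \cite{Var}, and the scalar factor \eqref{eq:Phi} is
the familiar one for a constant Poisson structure.

Our morphism also exists at roots of unity, but there we do not obtain a
classification; see Remark~\ref{rem:limits}.

We work over $\C$ and use the Koszul sign rule. We write $C^\bullet(A)$ for the
Hochschild cochain complex of $A$, so that $C^\bullet(A)[1]$ is a dg Lie algebra.

\section{Poisson and Hochschild complexes}\label{sec:complexes}

Let $V$ have basis $x_1,\dots,x_N$. Fix a skew-symmetric complex matrix $\lambda$,
put $q_{cd}=e^{2\pi\ii\lambda_{cd}}$, and let
\[
 \Sq=\C\langle x_1,\dots,x_N\rangle/(x_cx_d-q_{cd}x_dx_c).
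\]
We regard $\lambda$ as a bilinear form on $\Z^N$, with standard basis
$e_1,\dots,e_N$. Call $\lambda$ \emph{nonresonant} if $\lambda(\gamma,e_c)$ is not
a nonzero integer for any $\gamma\in\Z^N$ and any $c$. If the $q_{cd}$ generate a
torsion free group, then $\q$ has a nonresonant logarithm: choose logarithms of a
basis of this group and extend additively.

Let $P=\C[x_1,\dots,x_N]\ot\Wedge(\xi_1,\dots,\xi_N)$ be the algebra of polyvector
fields, with $\xi_c$ in cohomological degree $1$. Give $x_c$ the \emph{weight}
$e_c$ and $\xi_c$ the weight $-e_c$. The Schouten-Nijenhuis bracket makes $P[1]$ a
graded Lie algebra. Let $\sigma_\lambda$ be the Poisson bivector with
$\{x_c,x_d\}=2\pi\ii\lambda_{cd}x_cx_d$. If $f$ has weight $\gamma$, then
\begin{equation}\label{eq:dpoisson}
 [\sigma_\lambda,f]=2\pi\ii\sum_c\lambda(\gamma,e_c)\,x_c\xi_cf .
\end{equation}
Let $\g_\lambda$ be $P[1]$ with this differential. The overall sign in
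\eqref{eq:dpoisson} depends on conventions and is harmless, since multiplying
$p$-vector fields by $t^{p-1}$ gives an isomorphism
$\g_\lambda\simeq\g_{t\lambda}$ for $t\ne0$.

Let $B$ be the graded vector space $\Wedge(\xi_1,\dots,\xi_N)$ with the product
\begin{equation}\label{eq:star}
 b*b'=e^{-\pi\ii\lambda(\gamma,\gamma')}\,bb'
\end{equation}
for $b,b'$ of weights $\gamma,\gamma'$. This is the quantum exterior algebra
$\Wedge_{\q^{-1}}(V^*)$, the Koszul dual of $\Sq$. Let $\ol B$ be its augmentation
ideal, and let
\[
 \h_\lambda=\bigoplus_{k\ge0}\Hom\big(\ol B[1]^{\ot k},B[1]\big)
\]
be its normalized Hochschild complex with the Gerstenhaber bracket. Each weight
space of $\h_\lambda$ is finite dimensional.

Let $(\Omega,d)$ be the cobar construction on the coalgebra dual to $B$. It is the
free algebra on generators $x_J$, for nonempty $J\subseteq\{1,\dots,N\}$, of
cohomological degree $1-|J|$ and weight $\sum_{c\in J}e_c$. We have
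$x_{\{c\}}=x_c$ and
$dx_{\{c,d\}}=\pm(e^{-\pi\ii\lambda_{cd}}x_cx_d-e^{\pi\ii\lambda_{cd}}x_dx_c)$.
Since $\Sq$ is Koszul, the projection $\Omega\to\Sq$ is a quasi-isomorphism.

For any differential $d'$ on the graded algebra $\Omega$, let
$D(\Omega,d')=\Omega[1]\oplus\Der(\Omega)$ be the dg Lie subalgebra of
$C^\bullet(\Omega,d')[1]$ formed by the $0$-cochains and the derivations.
Transposition identifies $\h_\lambda$ with $D(\Omega,d)$: cochains with values in
$\ol B$ become derivations, and scalar cochains become elements of $\Omega$. The
following standard fact shows in particular that $\h_\lambda$ is a model of the
Hochschild complex of $\Sq$.

\begin{Lem}\label{lem:model}
If the cohomology of $(\Omega,d')$ is an algebra $A$ concentrated in degree $0$,
then $D(\Omega,d')$ and $C^\bullet(A)[1]$ are quasi-isomorphic dg Lie algebras.
\end{Lem}

\begin{proof}
Since $\Omega$ is free and nonpositively graded, its bimodule of noncommutative
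$1$-forms is semifree. Comparing the resulting two-step resolution of $\Omega$
with the bar resolution shows that $D(\Omega,d')\to C^\bullet(\Omega,d')[1]$ is a
quasi-isomorphism. By a theorem of Keller \cite{Kel}, quasi-isomorphic dg algebras
over a field have quasi-isomorphic Hochschild dg Lie algebras.
\end{proof}

As a graded space $\h_\lambda[-1]=B\ot\Omega$. Filtering by the degree in $B$, we
see that $\Omega\to\Sq$ induces a quasi-isomorphism
\begin{equation}\label{eq:res}
 \res:\h_\lambda[-1]\longrightarrow B\ot\Sq
\end{equation}
onto the small complex used in \cite{NSW,WZ}. In terms of cochains, $\res$ is
restriction to the tensors
\begin{equation}\label{eq:K}
 K_{\ul m}=\sum\exp\Big(\pi\ii\sum_{j<j'}\lambda_{c_jc_{j'}}\Big)\,
 \xi_{c_1}\ot\cdots\ot\xi_{c_k}\qquad(\ul m\in\N^N),
\end{equation}
where the sum is over all words $c_1\cdots c_k$ in which each $c$ occurs $m_c$
times. These tensors form a basis of the graded dual of $\Sq$.

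\section{Configuration spaces and logarithmic forms}\label{sec:config}

For $2n+k\ge2$, consider configurations of $n$ \emph{interior vertices}
$z_1,\dots,z_n$ in the upper half plane, not necessarily distinct, and $k$
\emph{boundary vertices} $z_{n+1}<\dots<z_{n+k}$ in $\R$, modulo real translations
and positive dilations. As vertex labels, the letters $j,l,v$ always denote
interior vertices, while $u,w$ may be of either kind. We compactify as in
\cite[Section~5]{Kon}, except that nothing is added where interior vertices
collide. The result $M_{n,k}$ is a compact oriented manifold with corners of
dimension $2n+k-2$.

A point of $M_{n,k}$ is described by a nested family of \emph{clusters}, which are
groups of vertices that have shrunk to a point of the real axis. Each cluster $C$
has its own half plane. Its coordinate $y_C$ is related to that of the next larger
cluster $C'$ by $y_{C'}=\tau_C+r_Cy_C$. The scales $r_C\ge0$, together with the
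normalized positions of the vertices and the points $\tau_C$ in each half plane,
are local coordinates. The faces of codimension one are
\[
 F_C=\{r_C=0\}\simeq M_{n_1,k_1}\times M_{n-n_1,k-k_1+1}.
\]
The first (\emph{inner}) factor contains the vertices of $C$. In the second
(\emph{outer}) factor, $C$ is replaced by a boundary vertex $*$. The diagonal
$\Delta_{jl}=\{z_j=z_l\}\simeq M_{n-1,k}$ is cut out locally by the complex
coordinate $z_j-z_l$, taken in the smallest cluster containing both vertices. Put
\[
 p_v(y)=\frac{y-z_v}{y-\ol z_v},\qquad \phi_{uw}=\arg(z_u-\ol z_w)\in[0,\pi].
\]
For $u\neq v$ and $u\ne w$, the functions $p_v(z_u)$ and $\phi_{uw}$ are smooth on
$M_{n,k}$. The function $p_v(z_u)$ vanishes only on $\Delta_{uv}$, near which it
is $z_u-z_v$ times a unit.

Let $\cR$ be the sheaf of algebras generated by the smooth functions and the
functions $r_C\log r_C$. A form is \emph{regular} if it lies in the algebra
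generated by $\cR$ and $d\cR$. It is \emph{logarithmic} if it lies locally in the
algebra generated by the regular forms and the forms $\dlog(z_j-z_l)$. Logarithmic
forms restrict to $F_C$, as the limit of their restrictions to $r_C=\epsilon$.

Near a general point of $\Delta_{jl}$, a logarithmic form can be written as
$\eta=\eta'+\dlog p_l(z_j)\,\eta''$ with $\eta',\eta''$ regular. Introduce an odd
variable $\varpi$ and put
\[
 \rho(\eta)=\eta'|_{\Delta_{jl}}+\varpi\,\eta''|_{\Delta_{jl}},\qquad
 \Res_{jl}\eta=\eta''|_{\Delta_{jl}} .
\]
These are well defined. Indeed, if $\eta=0$, multiply by $\zeta=p_l(z_j)$ and
compare the terms with and without $d\zeta$ to see that $\eta'$ and $\eta''$
restrict to zero. The map $\rho$ is an algebra homomorphism.

\begin{Lem}\label{lem:stokes}
Logarithmic forms of top degree are integrable. If $\eta$ is a logarithmic form of
degree $\dim M_{n,k}-1$, then
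\[
 \int_{M_{n,k}}d\eta=\sum_C\int_{F_C}\eta
 -2\pi\ii\sum_{j<l}\int_{\Delta_{jl}}\Res_{jl}\eta .
\]
\end{Lem}

\begin{proof}
A nonzero product of forms $\dlog(z_j-z_l)$ is indexed by a forest, so it equals
$\dlog\zeta_1\cdots\dlog\zeta_p$ for some complex local coordinates
$\zeta_1,\dots,\zeta_p$. Using a partition of unity, we may assume that our form
is such a product times a regular form supported in one chart. The coefficients of
a regular form grow at most like powers of the $|\log r_C|$, which gives
integrability. Now apply Stokes' theorem to the region where all $r_C$ and
$|\zeta_1|,\dots,|\zeta_p|$ are at least $\epsilon$, and let $\epsilon\to0$.
\end{proof}

\section{Twisted propagators in one variable}\label{sec:one}

Fix $n,k$ and $a=(a_1,\dots,a_n)\in\C^n$, and put $g_v=e^{2\pi\ii a_v}$. For a
configuration of distinct vertices, let
\[
 s(y)=\prod_vp_v(y)^{a_v},\qquad \theta_v=\dlog p_v(y),\qquad
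 A_u=\sum_{v\ne u}a_v\dlog p_v(z_u).
\]
Here $\theta_v$ is a $1$-form in $y$, while $A_u$ is a logarithmic form on
$M_{n,k}$. The branch of $s$ is always obtained by continuation from
$s(\infty)=1$.

Choose disjoint arcs from $\infty$ to the vertices. If $u$ is a boundary vertex,
let $L_u$ be its arc. If $u$ is interior, let $L_u$ be the loop that follows the
arc, circles $z_u$ counterclockwise, and returns. Define square matrices indexed
by all $n+k$ vertices by $A=\diag(A_u)$,
$\varepsilon=\diag(a_1,\dots,a_n,1,\dots,1)$, and
\[
 \Pi_{uv}=\int_{L_u}s\,\theta_v\quad(v\text{ interior}),\qquad
 \Pi_{uw}=-\delta_{uw}\,s(z_w)\quad(w\text{ boundary}).
\]
Let $\one$ be the column vector of ones. Since $\sum a_vs\theta_v=ds$, the vector
$\Pi\varepsilon\one$ is constant: its entry is $g_u-1$ for interior $u$ and $-1$
for boundary $u$. Let $s_v$ be the value of $\prod_{l\ne v}p_l^{a_l}$ at the end
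of the arc to $z_v$, so that $\dlog s_v=A_v$. We define a matrix $G$ of $1$-forms
and a function $Z$ by
\begin{equation}\label{eq:GZ}
 d\Pi=\Pi(A-\varepsilon G),\qquad
 Z=\det(\Pi_{lv})_{l,v\le n}\,\prod_v
 \frac{\Gamma(1-a_v)\,e^{-\pi\ii a_v}}{2\pi\ii\,s_v}.
\end{equation}
Both are meromorphic in $a$. We shall see in Lemma~\ref{lem:local} that
$\Pi\varepsilon$ is invertible near any given point if the $a_v$ are small and
nonzero.

\begin{Lem}\label{lem:identities}
The matrix $G$ and the function $Z$ do not depend on the arcs. The columns of $G$
indexed by boundary vertices vanish, and
\begin{gather*}
 dG_{uv}=(A_v-A_u)G_{uv}+\sum_la_lG_{ul}G_{lv},\\
 \sum_va_vG_{uv}=A_u,\qquad \dlog Z=-\sum_va_vG_{vv}.
\end{gather*}
\end{Lem}

\begin{proof}
A change of arcs multiplies $\Pi$ on the left by a constant invertible matrix, so
it does not change $G$. Any two systems of loops are related by braid moves
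$L_l\mapsto L_jL_lL_j^{-1}$ and their inverses. Such a move replaces the row
$\Pi_l$ by $(1-g_l)\Pi_j+g_j\Pi_l$ and replaces $s_l$ by $g_js_l$, so it does not
change $Z$. The boundary columns of $G$ vanish because $\dlog s(z_w)=A_w$. The
three identities follow in turn from $d^2\Pi=0$, from
$d(\Pi\varepsilon\one)=0$, and from taking the trace of $\Pi^{-1}d\Pi$.
\end{proof}

The next three lemmas describe $G$ and $Z$ near the faces and the diagonals.

\begin{Lem}\label{lem:periods}
Fix a point of $M_{n,k}$. Let $L$ be a path that avoids the interior vertices and
runs from $\infty$ to a boundary vertex, or to a fixed point in the half plane of
one of the clusters. Near the given point, $\int_Ls\theta_v$ is a section of $\cR$
that is entire in $a$. Its value at the point is the sum of the integrals over the
parts of $L$ in the various half planes.
\end{Lem}

\begin{proof}
Cut $L$ into pieces of two kinds. Those that stay in one half plane, away from the
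other clusters, contribute smooth functions. The others may be taken to be
vertical segments passing from the half plane of $C'$ to that of a subcluster $C$.
On such a segment use the small coordinates $\zeta=y_{C'}-\tau_C$ and
$\zeta'=1/y_C$, so that $\zeta\zeta'=r_C$. Each $p_l$ is a nonvanishing
holomorphic function of $\zeta'$ if $l\in C$, and of $\zeta$ otherwise. The
integrand is therefore $F\,d\zeta$ or $F\,d\zeta'$, with $F$ holomorphic in
$(\zeta,\zeta')$ and smooth in the coordinates of $M_{n,k}$. Integrate its Taylor
series termwise. The term $\zeta^m\zeta'^{m'}d\zeta$ gives a difference of
monomials in the endpoint values unless $m'=m+1$. In that case it gives
$\pm r_C^{m+1}(\log r_C+\text{const})$. The same holds for $d\zeta'$, and both
assertions follow.
\end{proof}

\begin{Lem}\label{lem:division}
Let $z_v$, for $v$ in a set $\alpha$, be interior points of a closed disc $D$. Put
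$s_\alpha=\prod_{v\in\alpha}(y-z_v)^{a_v}$, and suppose that
$a_\alpha=\sum_{v\in\alpha}a_v$ is not a negative integer. For each $f$
holomorphic near $D$ there is a function $\varphi$ holomorphic near $D$ such that
\[
 f s_\alpha\,dy=d(\varphi s_\alpha)
 -\sum_{v\in\alpha}a_v\varphi(z_v)\,\frac{s_\alpha\,dy}{y-z_v}.
\]
It can be chosen to depend linearly and continuously on $f$, and holomorphically
on the $z_v$ and $a_v$ through the function $s_\alpha$ alone.
\end{Lem}

\begin{proof}
Let $D$ be centered at $0$. Write $s_\alpha=y^{a_\alpha}E$, where
$E=\prod(1-z_v/y)^{a_v}$ is holomorphic and invertible on and outside
$\partial D$, including $\infty$. Let $[\ ]_+$ denote the part of nonnegative
degree of a Laurent series on $\partial D$, and write $O(y^{-1})$ for a series
with no such part. If $[Ef]_+=\sum f_my^m$, put
\[
 \psi=\sum_{m\ge0}\frac{f_m\,y^{m+1}}{m+1+a_\alpha},\qquad \varphi=[\psi/E]_+ .
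\]
Then $s_\alpha^{-1}(s_\alpha\psi/E)'=E^{-1}[Ef]_+=f+O(y^{-1})$, and hence
$s_\alpha^{-1}(s_\alpha\varphi)'=f+O(y^{-1})$. Thus the function
$\varphi'+\sum a_v(\varphi-\varphi(z_v))/(y-z_v)-f$ is both holomorphic on $D$ and
$O(y^{-1})$. So it is zero.
\end{proof}

On $\Delta_{jl}$ we use a bar for objects attached to the merged configuration, in
which $j,l$ form one vertex with parameter $a_j+a_l$. Let $\iota$ be the matrix
whose $(u,\ol w)$ entry is $1$ if $u$ maps to $\ol w$ under this merging and $0$
otherwise. Let $E_{jl}$ denote a matrix unit, and put $X=E_{jl}+E_{lj}$.

\begin{Lem}\label{lem:local}
Fix a point of $M_{n,k}$, and partition the interior vertices into blocks $\alpha$
of vertices that coincide there. Near this point,
\begin{equation}\label{eq:gauge}
 (1+\kappa\varepsilon)G=G^0(1+\varepsilon\kappa)-d\kappa-A\kappa+\kappa A,
 \qquad Z=Z^0\det(1+\kappa\varepsilon).
\end{equation}
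Here $\kappa$ has entries in $\cR$ and zero boundary columns, $G^0$ is a matrix of
logarithmic forms, and $Z^0$ is a smooth function equal to $1$ at $a=0$. They are
holomorphic in $a$ away from the hyperplanes $a_\alpha\in\Z_{<0}$ and
$a_v\in\Z_{>0}$. Moreover:
\begin{itemize}
\item[(i)] if all blocks have one element, there are no poles along
$a_v\in\Z_{>0}$;
\item[(ii)] if $\{j,l\}$ is the only block with more than one element, then
\[
 \rho(\kappa)=\iota\ol\kappa\iota^T,\qquad \rho(Z^0)=\ol Z{}^0,\qquad
 \rho(G^0)=\iota\ol G{}^0\iota^T+\varpi X .
\]
\end{itemize}
\end{Lem}

\begin{proof}
For each block $\alpha$ choose a small disc $D$ around its position, in the half
plane of its cluster, and a point $b\in\partial D$. Let the arcs to the vertices
of $\alpha$ follow a common arc from $\infty$ to $b$ and then stay in $D$. On $D$
we have $s=hs_\alpha$, with $h$ holomorphic and nonvanishing. For $l,v\in\alpha$,
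let $Y_{lv}$ be the integral of $s_\alpha\,dy/(y-z_v)$ over the part of $L_l$
inside $D$, which is a loop based at $b$. Then
\begin{equation}\label{eq:sumY}
 \sum_{v\in\alpha}a_vY_{lv}=(g_l-1)s_\alpha(b).
\end{equation}
Let $\Pi^0$ be the block diagonal matrix with entries $Y_{lv}h(z_v)$ in the block
$\alpha$ and diagonal entries $-s(z_w)$ at the boundary vertices.

For any interior vertex $v$, write $h\theta_v=f\,dy$ on $D$ if $v\notin\alpha$,
and $h\theta_v=h(z_v)\,dy/(y-z_v)+f\,dy$ if $v\in\alpha$. Let $\varphi_v$ be the
function given by Lemma~\ref{lem:division} for this $f$. For $l\in\alpha$, the
part of $L_l$ outside $D$ contributes $(1-g_l)\int_\infty^bs\theta_v$ to
$\Pi_{lv}$. Lemma~\ref{lem:division} and \eqref{eq:sumY} now give
$\Pi=\Pi^0(1+\varepsilon\kappa)$, where
\[
 \kappa_{lv}=\frac1{h(z_l)}\Big(\varphi_v(b)-\varphi_v(z_l)
 -\frac1{s_\alpha(b)}\int_\infty^bs\theta_v\Big),\qquad
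 \kappa_{wv}=-\frac1{s(z_w)}\int_{L_w}s\theta_v
\]
for $l\in\alpha$ and boundary $w$. These entries lie in $\cR$ by
Lemma~\ref{lem:periods}. On a diagonal, all the functions in these formulae become
those of the merged configuration. This gives the assertion about $\rho(\kappa)$.

Let $Y_v$ denote a column of $Y$. Differentiating under the integral sign,
integrating by parts, and using \eqref{eq:sumY}, we find
\begin{equation}\label{eq:GM}
 dY_v=\sum_{l\in\alpha,\,l\ne v}a_l\dlog(z_v-z_l)\,(Y_v-Y_l)
 +\dlog(b-z_v)\sum_{l\in\alpha}a_lY_l .
\end{equation}
Also
$A_v=\sum_{l\in\alpha,\,l\ne v}a_l\dlog(z_v-z_l)+\dlog h(z_v)+a_v\dlog(z_v-\ol z_v)$.
Hence $d\Pi^0=\Pi^0(A-\varepsilon G^0)$, where the nonzero entries of $G^0$ are
\[
 G^0_{lv}=\frac{h(z_v)}{h(z_l)}\dlog\frac{z_l-z_v}{b-z_v}\quad(l\ne v),\qquad
 G^0_{vv}=\dlog\frac{z_v-\ol z_v}{b-z_v},
\]
for $l,v$ in one block. Substituting $\Pi=\Pi^0(1+\varepsilon\kappa)$ into
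\eqref{eq:GZ} gives the first equation in \eqref{eq:gauge}. The formula for
$\rho(G^0)$ follows from $\rho(\dlog(z_j-z_l))=\varpi+\dlog(z_j-\ol z_j)$.

By \eqref{eq:GM}, $\det Y$ is a constant multiple of
$s_\alpha(b)\prod_{l\ne v}(z_v-z_l)^{a_l}$, and the constant is entire in $a$.
Therefore the second equation in \eqref{eq:gauge} holds with
\[
 Z^0=\prod_\alpha c_\alpha\prod_{v\in\alpha}
 \Big(\frac{b-z_v}{z_v-\ol z_v}\Big)^{a_v},
\]
where $c_\alpha$ is $\prod_{v\in\alpha}\Gamma(1-a_v)$ times an entire function of
$a$. At $a=0$ the matrix $Y$ is $2\pi\ii$ times the identity, so $c_\alpha=1$.

It remains to show that $c_\alpha=1/\Gamma(1+a_\alpha)$ when $|\alpha|\le2$, which
gives (i) and the assertion about $\rho(Z^0)$. We use the identity
$\Gamma(1-a_v)\Gamma(a_v)e^{-\pi\ii a_v}(g_v-1)=2\pi\ii$. If $\alpha=\{v\}$, then
$Y=(g_v-1)s_\alpha(b)/a_v$, and the claim follows. If $\alpha=\{j,l\}$, we may
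assume that $a_j,a_l$ have positive real parts and that the arcs in $D$ are
straight. Shrinking the loops onto the arcs and using \eqref{eq:sumY}, we obtain
\begin{align*}
 \det Y&=\frac{(g_j-1)(g_l-1)s_\alpha(b)}{a_l}
 \int_{z_j}^{z_l}\frac{s_\alpha\,dy}{y-z_j}\\
 &=(g_j-1)(g_l-1)\frac{\Gamma(a_j)\Gamma(a_l)}{\Gamma(1+a_j+a_l)}\,
 s_\alpha(b)(z_l-z_j)^{a_j}(z_j-z_l)^{a_l}
\end{align*}
by Euler's beta integral. The claim follows in this case too.
\end{proof}

We can now define the forms that we need. Attach an even variable $x_v$ to each
interior vertex and an odd variable $\xi_u$ to every vertex. Let $\xi$ be one more
odd variable, anticommuting with $1$-forms. The operators
\[
 \Xi_u=\xi+\sum_vG_{uv}\,\partial_v,\qquad \partial_v=\partial/\partial x_v,
\]
are odd and anticommute. For a polynomial $F$ in the $x_v$, put
\begin{equation}\label{eq:W}
 \W(\xi_{u_1}\cdots\xi_{u_p}F)=Z\,\Xi_{u_1}\cdots\Xi_{u_p}F\,\big|_{x=0}.
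\end{equation}
This is a form with values in $\Wedge(\xi)$. The map $\W$ preserves total degree
and weight, and is equivariant under permutations of the interior vertices. For a
monomial $f$, let $\gamma_u$ be its degree in $x_u$ minus its degree in $\xi_u$.

\begin{Thm}\label{thm:one}
Let $\W$ be as defined in \eqref{eq:W}, and let $f$ be a monomial. Then
\begin{itemize}
\item[(i)] $\W(f)$ is a logarithmic form on $M_{n,k}$ that depends holomorphically
on $a\in\C^n$;
\item[(ii)] $d\W(f)=\big(\sum_u\gamma_uA_u\big)\W(f)
-\W\big(\sum_va_vx_v\xi_vf\big)$;
\item[(iii)] on a face $F_C$, the map $\W$ is obtained by applying
$\W^{\rm in}$ to the variables of $C$, renaming its output $\xi$ as $\xi_*$, and
applying $\W^{\rm out}$;
\item[(iv)] on $\Delta_{jl}$, we have
$\rho\W(f)=\ol\W(\mu f)+\varpi\,\ol\W(\mu\beta f)$, where $\mu$ identifies the
variables at $j$ and $l$, and
$\beta=\partial_{\xi_j}\partial_l+\partial_{\xi_l}\partial_j$.
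\end{itemize}
\end{Thm}

\begin{proof}
(i). Let $\Xi$ be the column of the $\Xi_u$. If $M\Xi=\Theta$ for a matrix $M$ of
functions, then Jacobi's formula for the minors of $M^{-1}$ shows that
$\det(M)\,\Xi_{u_1}\cdots\Xi_{u_p}$ is a polynomial in the entries of $M$ and
$\Theta$. We apply this twice.

First take $M=1+\kappa\varepsilon$. By \eqref{eq:gauge}, $\W(f)$ is a logarithmic
form, holomorphic in $a$ away from the hyperplanes listed in
Lemma~\ref{lem:local}. At a configuration of distinct vertices, its poles lie in
the hyperplanes $a_v\in\Z_{<0}$.

Next take $M=\Pi\varepsilon$ at such a configuration. By \eqref{eq:GZ}, both $M$
and $\Theta$ are entire in $a$, and $Z/\det M$ is $\prod\Gamma(1-a_v)/a_v$ times
an entire function. So the poles of $\W(f)$ also lie in the hyperplanes
$a_v\in\Z_{\ge0}$. The two families have no hyperplane in common. Hence $\W(f)$ is
entire in $a$ at every configuration of distinct vertices.

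Finally, near a value of $a$ on an exceptional hyperplane, Cauchy's formula
expresses $\W(f)$ as an integral of its values on a small circle that avoids all
these hyperplanes. The charts in Lemma~\ref{lem:local} do not depend on $a$. So
$\W(f)$ is logarithmic, with coefficients holomorphic in $a$, there as well.

By (i), it suffices to prove the other parts at general points, and for small
nonzero $a_v$. Then $\Pi\varepsilon$ and $1+\kappa\varepsilon$ are invertible.

(ii). Consider the odd operators $Q=\sum a_vx_v\Xi_v$ and
$R=\sum A_vx_v\partial_v$. Their graded commutators with $\Xi_u$ are
$[Q,\Xi_u]=\sum a_vG_{uv}\Xi_v$ and $[R,\Xi_u]=-\sum A_vG_{uv}\partial_v$. The
first two identities of Lemma~\ref{lem:identities} therefore say that
\[
 d\Xi_u=[Q-R,\Xi_u]-A_u\Xi_u .
\]
Let $f=\xi_{u_1}\cdots\xi_{u_p}F$ and $\Xi_I=\Xi_{u_1}\cdots\Xi_{u_p}$. Everything
in the image of $Q-R$ vanishes at $x=0$, and $Q=\sum a_v(\Xi_vx_v-G_{vv})$. Hence,
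at $x=0$,
\[
 d(\Xi_IF)=\Big(\sum_u\gamma_uA_u+\sum_va_vG_{vv}\Big)\Xi_IF
 -\sum_va_v\Xi_v\Xi_Ix_vF .
\]
Multiply by $Z$ and use the third identity of Lemma~\ref{lem:identities}.

(iii). Let the arcs to the inner vertices follow one outer arc to $*$, and let the
other arcs stay in the outer half plane. On $F_C$, the function $p_v$ of an inner
vertex is $1$ on the outer half plane, and that of an outer vertex is constant on
the inner half plane. Put $s_*=s^{\rm out}(z_*)$. We have
$A_u=A_u^{\rm in}+A_*^{\rm out}$ for inner $u$ and $A_u=A_u^{\rm out}$ for outer
$u$.

By Lemma~\ref{lem:periods}, an inner column of $\Pi$ is $s_*$ times the
corresponding column of $\Pi^{\rm in}$, extended by zero. An outer column is the
image of the corresponding column $y$ of $\Pi^{\rm out}$ under the constant linear
map $T$ given by
\[
 (Ty)_u=\begin{cases} y_u& u\text{ outer},\\
 (1-g_u)y_*& u\text{ inner and interior},\\
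 y_*& u\text{ inner and boundary}.\end{cases}
\]
Moreover $T$ sends the column $*$ of $\Pi^{\rm out}$ to the sum of the inner
columns of $\Pi\varepsilon$. Now multiply the equation defining $G^{\rm in}$ by
$s_*$, and apply $T$ to the equation defining $G^{\rm out}$. Comparing with
\eqref{eq:GZ} gives
\[
 G_{uv}=\begin{cases}G^{\rm in}_{uv}&u,v\text{ inner},\\
 0&u\text{ outer, }v\text{ inner},\\
 G^{\rm out}_{*v}&u\text{ inner, }v\text{ outer},\\
 G^{\rm out}_{uv}&u,v\text{ outer}.\end{cases}
\]
Thus $\Xi_u=\Xi_u^{\rm out}$ for outer $u$. For inner $u$, the operator $\Xi_u$ is
$\Xi_u^{\rm in}$ with $\xi$ replaced by $\Xi_*^{\rm out}$. The matrix $(\Pi_{lv})$
is block triangular, and $s_v=s_*s_v^{\rm in}$ for inner $v$, so
$Z=Z^{\rm in}Z^{\rm out}$. This proves (iii).

(iv). We have $\ol\varepsilon=\iota^T\varepsilon\iota$. Also
$\rho(A)=A'+\varpi A''$, where $A''=a_lE_{jj}+a_jE_{ll}$ and $A'$ is the diagonal
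matrix with $A'\iota=\iota\ol A$. Apply $\rho$ to \eqref{eq:gauge} and use
Lemma~\ref{lem:local}(ii). Since
$\det(1+\iota\ol\kappa\iota^T\varepsilon)=\det(1+\ol\kappa\,\ol\varepsilon)$, we
get $\rho(Z)=\ol Z$. We claim that
\[
 \rho(G)=\iota\ol G\iota^T+\varpi X .
\]
It suffices to check that the right side solves the image of the first equation in
\eqref{eq:gauge}. The terms without $\varpi$ give the equation for $\ol G$,
multiplied by $\iota$ on the left and $\iota^T$ on the right. The terms with
$\varpi$ agree because $X\varepsilon\iota=A''\iota$ and
$\iota^T\varepsilon X=\iota^TA''$. This proves the claim. So $\rho$ sends each
$\Xi_u$ to the corresponding merged operator, plus $\varpi\partial_l$ if $u=j$ and
plus $\varpi\partial_j$ if $u=l$. As $\varpi^2=0$, part (iv) follows.
\end{proof}

\begin{Ex}\label{ex:one}
At $a=0$, the formulae in the proof of Lemma~\ref{lem:local} give $Z=1$,
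$G_{vv}=0$, and $G_{uv}=\dlog p_v(z_u)$ for $u\ne v$. This is the logarithmic
propagator. For $n=1$ and any $a_1$, equation \eqref{eq:GZ} and the identity
$a_1G_{u1}=A_u$ give
\[
 Z=1/\Gamma(1+a_1),\qquad G_{11}=0,\qquad
 G_{w1}=2\ii\,d\phi_{1w}\quad(w\text{ boundary}).
\]
For $n=2$, Euler's integral gives
$Z={}_2F_1\big(a_1,a_2;1+a_1+a_2;|p_2(z_1)|^2\big)/\Gamma(1+a_1+a_2)$. The
factorization of $Z$ on a face separating the two vertices is then Gauss's formula
for the value of ${}_2F_1$ at $1$.
\end{Ex}

\section{The formality morphism for quantum symmetric algebras}\label{sec:main}

We return to $N$ variables. Let $f_1,\dots,f_n\in P$ and $b_1,\dots,b_k\in B$ be
monomials. Place them at the interior and boundary vertices, and let
$\gamma_u\in\Z^N$ be the weight of the monomial at $u$. Write
\[
 f=f_1\ot\cdots\ot f_n\ot b_1\ot\cdots\ot b_k=\pm f^1\cdots f^N,
\]
where $f^c$ involves only copies of $x_c$ and $\xi_c$, and the sign is the Koszul
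sign. Let $\W^c$ be the map \eqref{eq:W} with $\xi=\xi_c$ and with parameters
\[
 a_v^c=\lambda(\gamma_v,e_c).
\]
Define
\begin{equation}\label{eq:Phi}
 \Phi=\exp\Big(\ii\sum_{u<w}\lambda(\gamma_u,\gamma_w)(\pi-2\phi_{uw})\Big).
\end{equation}
Since $\phi_{wu}=\pi-\phi_{uw}$, each summand is symmetric in $u$ and $w$. Put
$\W_\lambda(f)=\pm\Phi\,\W^1(f^1)\cdots\W^N(f^N)$, with the same sign as above,
and
\begin{equation}\label{eq:U}
 U_n(f_1,\dots,f_n)(b_1,\dots,b_k)
 =\frac1{(2\pi\ii)^{2n+k-2}}\int_{M_{n,k}}\W_\lambda(f).
\end{equation}
Orientations and the signs due to shifts of degree are taken as in the graded
version of Kontsevich's formula \cite[Appendix]{CF}.

\begin{Thm}\label{thm:main}
Let $\lambda$ be any skew-symmetric complex matrix, and let $U_n$ be as defined in
\eqref{eq:U}.
\begin{itemize}
\item[(i)] The maps $U_n$, $n\ge1$, form a weight preserving $L_\infty$ morphism
$U:\g_\lambda\to\h_\lambda$. Their matrix coefficients are entire functions of
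$\lambda$.
\item[(ii)] Let $\ul x^{\ul m}\xi_J\in P$ be a monomial of weight $\gamma$, and
put $a^c=\lambda(\gamma,e_c)$. Then $U_1(\ul x^{\ul m}\xi_J)$ vanishes on
$K_{\ul m'}$ for $\ul m'\ne\ul m$, and
\[
 U_1(\ul x^{\ul m}\xi_J)(K_{\ul m})=\pm\prod_{c=1}^N\frac1{\Gamma(1+a^c)}
 \Big(\frac{\sin\pi a^c}{\pi a^c}\Big)^{m_c}\,\xi_J .
\]
\item[(iii)] If $\lambda$ is nonresonant, then $U$ is a quasi-isomorphism. Hence
the dg Lie algebras $\g_\lambda$ and $C^\bullet(\Sq)[1]$ are quasi-isomorphic.
Such a $\lambda$ exists whenever the $q_{cd}$ generate a torsion free group.
\end{itemize}
\end{Thm}

\begin{proof}
(i). The integrals converge and are entire in $\lambda$, by
Theorem~\ref{thm:one}(i) and Lemma~\ref{lem:stokes}. The form degree of
$\W_\lambda(f)$ is the total degree of $f$ in the variables $x$. So for given
$f_1,\dots,f_n$, only one $k$ contributes. If $n\ge1$ and some $b_j$ is $1$, then
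$\W_\lambda(f)$ is pulled back from $M_{n,k-1}$ and the integral vanishes. Thus
$U_n$ takes values in $\h_\lambda$. For $n=0$ only $k=2$ contributes, and
$\phi_{12}=\pi$, so $U_0$ is the product \eqref{eq:star} of $B$.

For interior $l,v$ we have $p_l(z_v)/p_v(z_l)=e^{2\ii\phi_{lv}}$, and for boundary
$w$ we have $p_l(z_w)=e^{2\ii\phi_{lw}}$. The function $\phi_{uw}$ is constant if
both $u$ and $w$ are boundary vertices. By skew-symmetry of $\lambda$, it follows
that
\[
 \sum_c\sum_u\gamma_u^cA_u^c
 =\sum_u\sum_{l\ne u}\lambda(\gamma_l,\gamma_u)\dlog p_l(z_u)=-\dlog\Phi ,
\]
where $\gamma_u^c$ is the $c$th entry of $\gamma_u$. Theorem~\ref{thm:one}(ii) and
\eqref{eq:dpoisson} now give
\begin{equation}\label{eq:chain}
 2\pi\ii\;d\W_\lambda(f)=-\sum_v\pm
 \W_\lambda(f_1\ot\cdots\ot[\sigma_\lambda,f_v]\ot\cdots\ot b_k),
\end{equation}
with Koszul signs.

On a face $F_C$ we have $\phi_{uw}=\phi_{*w}$ for inner $u$ and outer $w$. Since
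$\W_\lambda^{\rm in}$ preserves weight, $\Phi=\Phi^{\rm in}\Phi^{\rm out}$. By
Theorem~\ref{thm:one}(iii), $\W_\lambda$ restricts to the composition of
$\W_\lambda^{\rm in}$ and $\W_\lambda^{\rm out}$.

On $\Delta_{jl}$ we have $\phi_{jl}=\pi/2$. So $\Phi$ restricts to the function
$\ol\Phi$ of the merged configuration with weight $\gamma_j+\gamma_l$ at the
merged vertex. The parameters $a^c_j+a^c_l$ are the ones attached to this weight.
Since $\rho$ is multiplicative, Theorem~\ref{thm:one}(iv) shows that
$\Res_{jl}\W_\lambda(f)$ is the value of $\ol\W_\lambda$ with
\[
 \sum_c\Big(\frac{\partial f_j}{\partial\xi_c}\frac{\partial f_l}{\partial x_c}
 +(-1)^{|f_j|}\frac{\partial f_j}{\partial x_c}
 \frac{\partial f_l}{\partial\xi_c}\Big)
\]
at the merged vertex. This is the Schouten-Nijenhuis bracket in its graded
symmetric form.

Apply Lemma~\ref{lem:stokes} to $\W_\lambda(f)$ and divide by
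$(2\pi\ii)^{2n+k-3}$. We obtain
\begin{multline*}
 \sum_v\pm U_n(f_1,\dots,[\sigma_\lambda,f_v],\dots,f_n)
 +\sum_{j<l}\pm U_{n-1}([f_j,f_l],f_1,\dots,\widehat f_j,\dots,\widehat f_l,
 \dots,f_n)\\
 =\sum_{I\sqcup I'=\{1,\dots,n\}}\pm\,U_{|I|}(f_I)\circ U_{|I'|}(f_{I'}),
\end{multline*}
where $\circ$ is Gerstenhaber's circle product. The signs in the last two sums
come from orientations and the Koszul rule, and do not involve $\lambda$. They are
those of \cite[Section~6.4]{Kon} and \cite[Appendix]{CF}, with
$(2\pi\ii)^{-1}\oint\dlog\zeta$ in place of the integral of the angle form over a
circle. Equation \eqref{eq:chain} says that $\W_\lambda$ is a chain map. So the
first sum has the usual signs, up to the overall sign of the differential
discussed after \eqref{eq:dpoisson}. The terms with $I$ or $I'$ empty give the
Hochschild differential of $B$. This is therefore the equation defining an
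$L_\infty$ morphism.

(ii). Let $n=1$ and $b_j=\xi_{c_j}$. The numbers $t_j=\phi_{1,j+1}/\pi$ identify
the interior of $M_{1,k}$ with the simplex $0<t_1<\dots<t_k<1$. By
Example~\ref{ex:one}, the factors of $\xi_J$ go to the output, and a form of top
degree arises only when each $\xi_{c_j}$ acts as
$2\pi\ii\,dt_j\,\partial/\partial x_{c_j}$. So the word $c_1\cdots c_k$ must
contain each $c$ exactly $m_c$ times, and the derivatives give the factor
$\prod m_c!$. We have
\[
 \Phi=\exp\Big(-\pi\ii\sum_{j<j'}\lambda_{c_jc_{j'}}\Big)
 \prod_je^{-\pi\ii a^{c_j}(1-2t_j)} .
\]
The first factor cancels the coefficient in \eqref{eq:K}. The sum over words,
multiplied by $\prod m_c!$, turns the integrals over the simplex into one integral
over the cube $[0,1]^k$. Now use
$\int_0^1e^{-\pi\ii a(1-2t)}dt=\sin(\pi a)/(\pi a)$ and
$Z=1/\Gamma(1+a)$ in each variable.

(iii). If $\lambda$ is nonresonant, all the scalars in (ii) are nonzero. So
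$\res\circ\,U_1$ is an isomorphism of complexes, and $U_1$ is a quasi-isomorphism
because \eqref{eq:res} is. The remaining assertions follow from
Lemma~\ref{lem:model} and the first paragraph of Section~\ref{sec:complexes}.
\end{proof}

\section{Formal and PBW deformations}\label{sec:def}

An $L_\infty$ morphism sends Maurer-Cartan elements to Maurer-Cartan elements, and
a quasi-isomorphism induces a bijection on their gauge equivalence classes
\cite[Section~4.4]{Kon}. Theorem~\ref{thm:main} thus has the following
consequence.

\begin{Cor}\label{cor:formal}
For any $\lambda$, each formal Poisson structure
$\sigma_\lambda+t\sigma_1+t^2\sigma_2+\cdots$ gives a formal deformation of $\Sq$.
If $\lambda$ is nonresonant, this is a bijection on equivalence classes. In that
case a class in $\HH^2(\Sq)$ lifts to a formal deformation if and only if the
corresponding Poisson cohomology class lifts to a formal Poisson structure.
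\end{Cor}

We next treat deformations with no formal parameter. Assign arbitrary positive
integer degrees to $x_1,\dots,x_N$. This gives each weight a \emph{degree}, not to
be confused with cohomological degree. A \emph{PBW deformation} of $\Sq$ is a
nonnegatively filtered algebra $A$ with an isomorphism
$\operatorname{gr}A\simeq\Sq$. A \emph{filtered deformation} of $\sigma_\lambda$
is a Poisson structure $\sigma=\sigma_\lambda+\sigma'$ in which all terms of
$\sigma'$ have negative degree. In both cases, an equivalence is a filtered
isomorphism that induces the identity on the associated graded algebra.

For example, an iterated Ore extension of $\C$ whose automorphisms rescale the
generators is a PBW deformation of some $\Sq$, as one sees by letting the degrees
increase rapidly. This covers all CGL extensions, in particular quantum matrices
and quantum Schubert cell algebras, and also quantized Weyl algebras.

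The parts $\g_\lambda^-$ and $\h_\lambda^-$ of negative degree are finite
dimensional nilpotent dg Lie algebras. If $\sigma$ is a filtered deformation, then
$\sigma'$ is a Maurer-Cartan element of $\g_\lambda^-$. The finite sum
$\sum_{n\ge1}U_n(\sigma',\dots,\sigma')/n!$ is then a Maurer-Cartan element of
$\h_\lambda^-$. Equivalently, it is a derivation $\delta$ of $\Omega$ that lowers
degree and satisfies $(d+\delta)^2=0$. Let
\[
 A_\sigma=H^0(\Omega,d+\delta).
\]

\begin{Thm}\label{thm:pbw}
Let $\sigma$ be a filtered deformation of $\sigma_\lambda$.
\begin{itemize}
\item[(i)] For any $\lambda$, the algebra $A_\sigma$ is a PBW deformation of
$\Sq$. The coefficients of the relations of $A_{\hbar\sigma}$ are entire functions
of $\hbar\in\C$.
\item[(ii)] If $\lambda$ is nonresonant, then $\sigma\mapsto A_\sigma$ is a
bijection between equivalence classes of filtered deformations of
$\sigma_\lambda$ and equivalence classes of PBW deformations of $\Sq$.
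\item[(iii)] If $\lambda$ is nonresonant, then $C^\bullet(A_\sigma)[1]$ is
quasi-isomorphic to the dg Lie algebra $(P[1],[\sigma,-])$. In particular,
$\HH^\bullet(A_\sigma)$ is isomorphic to the Poisson cohomology of $\sigma$ as a
graded Lie algebra.
\end{itemize}
\end{Thm}

\begin{proof}
(i). The filtration of $(\Omega,d+\delta)$ by degree is exhaustive and bounded
below, with associated graded complex $(\Omega,d)$. So the cohomology is
concentrated in cohomological degree $0$, and
$\operatorname{gr}A_\sigma=\Sq$. The relations are the elements
$(d+\delta)x_{\{c,d\}}$. Their coefficients are entire in $\hbar$ by
Theorem~\ref{thm:main}(i).

(ii). The morphism $U$ preserves weights, so it restricts to a quasi-isomorphism
$\g_\lambda^-\to\h_\lambda^-$ and induces a bijection on gauge classes. The two
gauge groups consist of the filtered automorphisms of $\C[x_1,\dots,x_N]$ and of
$\Omega$ that induce the identity on the associated graded algebras. It remains to
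show that $\delta\mapsto H^0(\Omega,d+\delta)$ induces a bijection from gauge
classes to equivalence classes of PBW deformations.

Given a PBW deformation $A$, lift the $x_c$ to $A$ to get a map $\Omega^0\to A$.
We define $d'=d+\delta$ on the generators $x_J$ by induction on $|J|$. Suppose
that we have a filtered complex
\[
 \Omega^{2-|J|}\to\cdots\to\Omega^0\to A\to0
\]
whose associated graded complex is that of $\Omega\to\Sq$. The latter is exact
except at the left end. The image of $dx_J$ under the first arrow is a cycle of
lower degree than $x_J$. Hence it is also the image of some
$e\in\Omega^{2-|J|}$ of lower degree than $x_J$, and we put $d'x_J=dx_J-e$. This
proves surjectivity. Given an equivalence between two algebras
$H^0(\Omega,d+\delta)$, the same induction lifts it to a filtered map of dg
algebras sending each $x_J$ to $x_J$ plus terms of lower degree. Such a map is a
gauge transformation, which proves injectivity.

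(iii). Twist $U$ by $\sigma'$. The Taylor coefficients
\[
 \sum_{j\ge0}\frac1{j!}\,U_{n+j}(\sigma',\dots,\sigma',f_1,\dots,f_n)
\]
are finite sums, because degrees in $\h_\lambda$ are bounded below. They define an
$L_\infty$ morphism from $(P[1],[\sigma,-])$ to $D(\Omega,d+\delta)$. Its linear
term is filtered, with associated graded map $U_1$, so it is a quasi-isomorphism.
Now apply Lemma~\ref{lem:model}.
\end{proof}

\begin{Ex}
Let $N=2$, write $\lambda$ for $\lambda_{12}$, and let
$\{x_1,x_2\}=2\pi\ii\lambda x_1x_2+1$. For reasons of weight only $U_1$
contributes to $\delta$, and $(a^1,a^2)=(\lambda,-\lambda)$. So $A_\sigma$ has the
single relation
\[
 e^{-\pi\ii\lambda}x_1x_2-e^{\pi\ii\lambda}x_2x_1
 =\frac{\pm1}{\Gamma(1+\lambda)\Gamma(1-\lambda)}
 =\pm\frac{\sin\pi\lambda}{\pi\lambda}.
\]
This is a quantized Weyl algebra unless $\lambda$ is a nonzero integer, in which
case it is commutative.
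\end{Ex}

The freedom in the choice of $\lambda$ has a further consequence, whose statement
does not mention Poisson structures.

\begin{Cor}\label{cor:indep}
Suppose that the entries of $\q$ and of $\q'$ generate torsion free groups, and
that $q_{cd}\mapsto q'_{cd}$ extends to an isomorphism between these groups. Then
$C^\bullet(\Sq)[1]$ and $C^\bullet(S_{\q'}(V))[1]$ are quasi-isomorphic dg Lie
algebras. There are bijections between the equivalence classes of formal
deformations of the two algebras, and between those of their PBW deformations.
Corresponding PBW deformations have isomorphic Hochschild cohomology, as graded
Lie algebras.
\end{Cor}

In particular, if $q_{cd}=t^{m_{cd}}$ for a fixed skew-symmetric integer matrix
$(m_{cd})$, then the deformation theory of $\Sq$ is the same for all
$t\in\C^\times$ that are not roots of unity.

\begin{proof}
Choose a basis $t_1,\dots,t_r$ of the first group, and write
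$q_{cd}=\prod_jt_j^{m^j_{cd}}$. The same integer matrices $m^j$ serve for $\q'$.
For $\nu\in\C^r$ put $\lambda(\nu)=\sum\nu_jm^j$. Let $\mathbb K$ be the countable
field generated by $2\pi\ii$ and the entries of $\q$ and $\q'$. Up to isomorphism,
$\h_\lambda$ and the map \eqref{eq:res} depend only on $\q$ and are defined over
$\mathbb K$. Write $\h_{\q}$ for this dg Lie algebra.

Consider the weight preserving $L_\infty$ morphisms
$U':\g_{\lambda(\nu)}\to\h_{\q}$ for which $\res\circ\,U'_1$ is bijective. All
weight spaces are finite dimensional. So these morphisms are the solutions of a
countable system of polynomial equations, in countably many unknowns, with
coefficients in $\mathbb K[\nu]$. (We adjoin one unknown in each weight to invert
a determinant.) By the proof of Theorem~\ref{thm:main}(iii), the system is
solvable whenever $e^{2\pi\ii\nu_j}=t_j$ for all $j$. These $\nu$ form a Zariski
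dense subset of $\C^r$.

Now fix $\nu$ with entries algebraically independent over $\mathbb K$. By
Chevalley's theorem, every finite subsystem is solvable at $\nu$. The equations
therefore generate a proper ideal in a polynomial ring over $\mathbb K(\nu)$ in
countably many variables. The residue field at a maximal ideal containing it is
countable, and so embeds in $\C$ over $\mathbb K(\nu)$. Hence the whole system is
solvable. The same $\nu$ works for $\q'$, so $\g_{\lambda(\nu)}$ has weight
preserving quasi-isomorphisms to both $\h_{\q}$ and $\h_{\q'}$. The proofs of
Corollary~\ref{cor:formal} and Theorem~\ref{thm:pbw}(ii),(iii) apply to any such
quasi-isomorphism, and give the remaining assertions.
\end{proof}

\begin{Rem}\label{rem:limits}
Some hypothesis on $\q$ is needed in Theorem~\ref{thm:main}(iii). Let $N=2$ and
let $q_{12}$ be a root of unity of order $\ell>1$. Then $x_1^\ell$ is central in
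$\Sq$ and $x_1$ is not. For a bracket $\sigma_\lambda$, on the other hand,
$x_1^\ell$ is Poisson central only if $x_1$ is. So no $\g_\lambda$ has the same
cohomology as $\Sq$ in every weight. For such $\q$ our morphism constructs
deformations, but we do not claim that it gives all of them.

Similarly, if a finite group acts diagonally on $V$ and preserves $\sigma$, then
it acts on $A_\sigma$, and we obtain a PBW deformation of the group extension of
$\Sq$. Deformations supported on nonidentity group elements are not covered here.
\end{Rem}

\end{document}
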